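\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\dGC}{\mathsf{dGC}}
\newcommand{\oGC}{\mathsf{oGC}}
\newcommand{\xGC}{\mathsf{xGC}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hol}{\mathcal{H}olieb}
\newcommand{\bDer}{\overline{Der}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
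\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Graph complexes and deformation theories of the (wheeled) properads of homotopy Lie bialgebras with prescribed arities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Strongly homotopy Lie, quasi-Lie and pseudo-Lie bialgebras are governed by quotients of a single dg properad, obtained by keeping the generators whose arities lie in a set $S\subset\N^2$. We study every such quotient, wheeled and unwheeled. We prove that its derivation complex, with curvature terms allowed and modulo its legless part, is quasi-isomorphic to the directed (respectively oriented) Kontsevich graph complex up to rescalings if and only if $S$ contains an arity with at least two inputs and two outputs. We also show how the answer depends on $S$ when the creation of new operations is restricted. In particular, some of these properads are rigid.
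\end{abstract}
\maketitle

\section{Introduction and outline}
\subsection{Introduction}
A Lie bialgebra \cite{D1} has two basic operations, a bracket and a cobracket. Drinfeld's quasi-Lie bialgebras \cite{D2} have a third one, with three outputs and no input, and pseudo-Lie bialgebras \cite{G} also have its mirror image. The strongly homotopy versions of all three come from one dg properad $\Hol^\bullet_{c,d}$. It has a generator $o_{m,n}$ with $m$ outputs and $n$ inputs for every $m,n\geq0$, and each of the three structures is obtained by setting some of these generators to zero.

The deformations of such properads are related to the directed Kontsevich graph complex $\dGC_k$ and to its oriented subcomplex $\oGC_k$, where $k=c+d+1$. Merkulov and Willwacher \cite{MW} proved that $\oGC_k$ computes the derivations of $\Hol_{c,d}$ up to a rescaling class. Andersson and Merkulov \cite{AM} treated $\Hol^\bullet_{c,d}$ itself, and Khoroshkin and Merkulov \cite{KM} treated quadratic Poisson structures, where $m=n\geq2$. Frost solved the problem for wheeled Lie bialgebras in \cite{F1}, and for quasi- and pseudo-Lie bialgebras in \cite{F2}, which is the starting point of this paper. Each of these five sets of arities was handled by an argument adapted to it.

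Here we treat all sets of arities at once. The generators with arities outside $S\subset\N^2$ generate a dg ideal exactly when $S$ is \emph{closed} under composition along an edge. We write $\cH^{S,\uparrow}_{c,d}$ for the quotient and $\cH^{S,\circlearrowleft}_{c,d}$ for its wheeled closure. We call a closed set \emph{ample} if it contains some $(m,n)$ with $m,n\geq2$. There are uncountably many ample sets, and the five above are among them.

Let $\bDer(\cH^S)$ be the complex of derivations of the projection $\Hol^\bullet\to\cH^S$, modulo the subcomplex of graphs without legs. Let $G$ be the usual map which attaches legs to a graph in all possible ways. Finally, let $\Lambda_S\subset\Z^2$ be the group generated by the vectors $(m-1,n-1)$ with $(0,0)\neq(m,n)\in S$. Every $\phi\in\Hom(\Lambda_S,\K)$ defines a \emph{rescaling class} $o_{m,n}\mapsto\phi(m-1,n-1)\,o_{m,n}$.

\begin{theorem}[Main Theorem I]\label{thm:I}
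Let $c,d\in\Z$ and let $S$ be closed. If $S$ is ample, then
\[
G:\oGC_{c+d+1}\to\bDer(\cH^{S,\uparrow}_{c,d}),\qquad
G:\dGC_{c+d+1}\to\bDer(\cH^{S,\circlearrowleft}_{c,d})
\]
are quasi-isomorphisms in every positive loop number, and the cohomology in loop number zero is the space $\Hom(\Lambda_S,\K)$ of rescaling classes. If $S$ is not ample, then both targets vanish in loop numbers $\geq2$, and neither map is injective on cohomology.
\end{theorem}

This extends Main Theorems I, III, IV and V of \cite{F2} to the largest possible class of sets $S$. No Koszulness or finite generation is assumed. Together with Willwacher's results \cite{W1,W2} it gives the following.

\begin{corollary}
For ample sets $S\subset S'$, the restriction $\bDer(\cH^{S'})\to\bDer(\cH^S)$ is a quasi-isomorphism in positive loop number. For every ample $S$,
\[
H^0\big(\bDer(\cH^{S,\uparrow}_{1,1})\big)\cong H^0\big(\bDer(\cH^{S,\circlearrowleft}_{0,1})\big)\cong\mathfrak{grt}_1\oplus\Hom(\Lambda_S,\K).
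\]
\end{corollary}

Suppose next that every arity in $S$ has an output. One may then ask deformations to keep this property, which gives a subcomplex $Der^{out}\subset\bDer$. In the wheeled case it is a proper subcomplex in general, and the graph complex that computes it depends on $S$.

\begin{theorem}[Main Theorem II]\label{thm:II}
Let $S\subset\{m\geq1\}$ be ample. Assume that $S$ contains some $(1,n)$ with $n\geq2$ and that $\gcd\{n-1:(1,n)\in S\}=1$. Let $\dGC^S_k\subset\dGC_k$ be spanned by the graphs having a vertex whose number of outgoing edges is not in $\{m:(m,n)\in S\}$. Then
\[
G:\dGC^S_{c+d+1}\to Der^{out}(\cH^{S,\circlearrowleft}_{c,d})
\]
is a quasi-isomorphism up to the rescaling classes.
\end{theorem}

For quasi-Lie bialgebras $\dGC^S_k$ is the targeted graph complex, and we recover Main Theorem II of \cite{F2}. Theorem \ref{thm:labels} removes the condition on the greatest common divisor.

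Finally one may forbid all new operations and consider the dg Lie algebra $Der(\cH^S)$ of derivations of $\cH^S$ itself. It is natural to hope that Main Theorem I persists. This holds, together with the Lie brackets, for a large class of sets, and it fails in general. Call $S$ \emph{saturated} (in the unwheeled or the wheeled sense) if every graph with legs built from the generators of $\cH^S$ has its total arity in $S$.

\begin{theorem}[Main Theorem III]\label{thm:III}
\begin{enumerate}
\item If $S$ is ample and saturated, there is a quasi-isomorphism of dg Lie algebras
\[
\Hom(\Lambda_S,\K)\ltimes\xGC_{c+d+1}\to Der(\cH^S_{c,d}),
\]
where $\xGC=\oGC$ in the unwheeled case and $\xGC=\dGC$ in the wheeled case. Here $\phi$ acts in loop number $b$ as multiplication by $b\,\phi(1,1)$.
\item Let $\alpha,\beta$ be positive integers and $S=\{(m,n):m,n\geq2,\ \alpha(m-1)\geq\beta(n-1)\}$. If $\alpha\leq\beta$, then part $(1)$ applies to $\cH^{S,\uparrow}_{c,d}$. If $\alpha>\beta$, then the cohomology of $Der(\cH^{S,\uparrow}_{c,d})$ consists of the two-dimensional space of rescaling classes only.
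\end{enumerate}
\end{theorem}

For example, every quadrant $\{m\geq i,\ n\geq j\}$ is saturated in the unwheeled sense. We regard $\bDer$ and $Der^{out}$ as complexes only. We do not compute the cohomology of the legless part, nor that of $Der(\cH^S)$ for arbitrary $S$.

\subsection{Outline}
Section two introduces the properads and their derivation complexes, and section three translates them into graph complexes. Section four contains the main new step, a computation of complexes of rooted trees by two explicit homotopies which work for all ample $S$. In section five we deduce the main theorems.

The decomposition of a graph into a core with trees attached follows \cite{MW,F1,F2}, and the homotopy which inserts a bivalent vertex is standard \cite{W1}. The use of marked hairs was suggested by the contractibility of the Ran space \cite{BD}. The passage from unrooted to rooted trees is modelled on the exact sequence for cyclic homology in \cite{GK}.

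\subsection{Notation}
The ground field $\K$ has characteristic zero and $0\in\N$. We order $\Z^2$ componentwise, and we put $\one=(1,1)$ and $\bar s=s-\one$. The integers $c,d$ are fixed and usually omitted, and $k=c+d+1$. Statements about $\cH^S$ and $\xGC_k$ apply to both the unwheeled and the wheeled case.

\section{Properads with prescribed arities and their derivation complexes}
\subsection{Closed sets of arities}
\begin{definition}
An \emph{arity} is a pair $s=(m,n)\in\N^2$, recording $m$ outputs and $n$ inputs. Two arities are \emph{composable} if one has an output and the other has an input. Their composite is $s*s'=s+s'-\one$. A set $S\subset\N^2$ is \emph{closed} if it contains the composite of any two composable elements. An arity $g$ is \emph{generic} if $g\geq\one$ and $g\neq\one$. A closed set is \emph{ample} if it contains some $g\geq(2,2)$.
\end{definition}

\begin{lemma}\label{lem:arities}
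Let $S$ be closed.
\begin{enumerate}
\item If $g\in S$ is generic and $0\neq s\in S$, then $s+j\bar g\in S$ for all $j\geq0$.
\item If $S$ is not ample, it is contained in $\{m\leq1\}$, in $\{n\leq1\}$ or in $\{m+n\leq2\}$.
\item If $S$ is ample and $F\subset\Lambda_S$ is finite, there are $\nu\in\Lambda_S$ with both coordinates arbitrarily large such that $\one+\lambda+\nu\in S$ for all $\lambda\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A generic arity is composable with every non-zero arity, and $s*g=s+\bar g$.

(2) Suppose that $S$ lies in none of the three sets. Then it contains $s$ with at least two outputs and $s'$ with at least two inputs, and we can choose one of them with $m+n\geq3$. So $g=s*s'$ is generic, and one of $s+2\bar g$ and $s'+2\bar g$ is $\geq(2,2)$.

(3) Fix $g\geq(2,2)$ in $S$. The set $\Sigma=\{\bar s:s\in S,\ s\geq\one\}$ is closed under addition. It generates $\Lambda_S$, because $\bar s=\overline{s*g}-\bar g$. Write each $\lambda\in F$ as $\lambda'-\lambda''$ with $\lambda',\lambda''\in\Sigma$, and take $\nu=j\bar g+\sum_{\lambda\in F}\lambda''$ with $j$ large.
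\end{proof}

The dg properad $\Hol^\bullet_{c,d}$ is freely generated by corollas $o_{m,n}$, $m,n\geq0$, of degree $1+c(1-m)+d(1-n)$, on which $\mathbb S_m\times\mathbb S_n$ acts by $sgn_m^{\otimes|c|}\otimes sgn_n^{\otimes|d|}$. The differential $\delta o_s$ is the signed sum of all graphs with two vertices, one edge and the numbered legs of $o_s$; see \cite[\S2]{AM}. Two arities occur together in this sum exactly when their composite is $s$. Hence the $o_s$ with $s\notin S$ generate a dg ideal if and only if $S$ is closed.

\begin{definition}
For closed $S$, let $\cH^{S,\uparrow}_{c,d}$ be the quotient by this ideal and $\cH^{S,\circlearrowleft}_{c,d}$ its wheeled closure. They are spanned by connected directed graphs with numbered legs and with all vertex arities in $S$. Directed cycles are allowed only in the wheeled case.
\end{definition}

The homotopy pseudo-Lie, quasi-Lie and Lie bialgebra properads correspond to $\{m+n\geq3\}$ and its intersections with $\{m\geq1\}$ and $\{m,n\geq1\}$.

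\subsection{Derivation complexes}
\begin{definition}
Let $Der^\bullet(\cH^S)$ be the complex of derivations of the projection $\Hol^\bullet\to\cH^S$ whose values are series of graphs with at least one vertex. Its differential is $D\mapsto\delta D-(-1)^{|D|}D\delta$. The derivations vanishing on all generators except $o_{0,0}$ form a subcomplex, the \emph{legless part}. The quotient is $\bDer(\cH^S)$.

If $S\subset\{m\geq1\}$, let $Der^{out}(\cH^S)\subset\bDer(\cH^S)$ consist of the derivations vanishing on all $o_{0,n}$. Let $Der(\cH^S)\subset\bDer(\cH^S)$ consist of those vanishing on all $o_s$ with $s\notin S$. The latter is the dg Lie algebra of derivations of the genus completion of $\cH^S$, taken modulo its legless ideal if $(0,0)\in S$.
\end{definition}

\begin{remark}
If the identity operation is admitted as a value on $o_{1,1}$, its differential is $\pm\sum(m-n)o_{m,n}$. This kills one of our two rescaling classes for Lie bialgebras, and leaves the single class of \cite{MW}.

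If $S$ contains neither $(1,0)$ nor $(0,1)$, the legless part is a direct summand. It accounts for the second summands in Main Theorems III and V of \cite{F2}. It has to be removed for unwheeled pseudo-Lie bialgebras too, as is done in \cite[\S5]{F2} though not in the introduction there. Indeed, for $k$ odd its loop number two part is one-dimensional, spanned by $o_{3,0}$ joined to $o_{0,3}$ by three edges.
\end{remark}

\section{Graph complexes}
\subsection{The directed and oriented graph complexes}
All graphs are connected and directed and have at least one vertex. Tadpoles and multiple edges are allowed. A graph with $v$ vertices and $e$ edges has \emph{loop number} $b=e-v+1$. It is \emph{oriented} if it has no directed cycle.

It is convenient to work with chains. A generator is a pair $(\Gamma,\omega)$ with
\[
\omega\in\det E(\Gamma)\otimes\big(\det H_1(\Gamma)\big)^{\otimes|k|},
\]
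taken linearly in $\omega$ and modulo isomorphisms. This is equivalent to the usual rule of ordering the edges for $k$ even and the vertices for $k$ odd \cite{CV}. For an edge $f$ put $\iota_f(f\wedge\omega')=\omega'$. All our operations on graphs identify the groups $H_1$ canonically, so signs come only from the order of the edges.

Let $\sG$ be spanned by the graphs all of whose vertices are at least bivalent. Its differential is $\sum_f(\Gamma/f,\iota_f\omega)$, summed over the edges that are not tadpoles. In the unwheeled case we use oriented graphs only, and every term with a directed cycle is set to zero. The dual of $\sG$ is $\dGC_k$, respectively $\oGC_k$, a graph having degree $e-kb$.

Unlike \cite{F2}, we allow passing vertices. This affects the cohomology only through the directed polygons, in loop number one of $\dGC_k$.

Let $\GC_k$ be the undirected graph complex with at least bivalent vertices. Willwacher \cite{W1,W2} proved that
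\begin{equation}\label{eq:W}
H(\dGC_k)\cong H(\GC_k)\cong H(\oGC_{k+1}),\qquad H^0(\GC_2)\cong\mathfrak{grt}_1,
\end{equation}
where the first two isomorphisms preserve the loop number; see also \cite{MWW}. The tetrahedron ($k$ even) and the theta graph ($k$ odd) give non-zero classes in $H(\GC_k)$ of loop number $\geq2$.

\subsection{The hairy graph complex}
A \emph{hairy graph} may also have unnumbered out-hairs and in-hairs at its vertices. Hairs are not counted as edges. The arity of a vertex counts both hairs and half-edges, and the \emph{total arity} of a graph counts its hairs.

A \emph{leaf} is a vertex $x$ with exactly one half-edge apart from its hairs. Let $f_x$ be the corresponding edge. \emph{Pruning} $x$ means deleting $x$ and its hairs, and keeping $f_x$ as a hair of the neighbouring vertex. We denote the result by $\Gamma\setminus x$.

\begin{definition}
Let $\sC_S$ be spanned by the hairy graphs with at least one hair and with all vertex arities in $S$. Its differential is
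\begin{equation}\label{eq:diff}
\partial(\Gamma,\omega)=\sum_{f\text{ not a tadpole}}(\Gamma/f,\iota_f\omega)-\sum_{x\text{ a leaf}}(\Gamma\setminus x,\iota_{f_x}\omega).
\end{equation}
The unwheeled case is treated as for $\sG$.
\end{definition}

\begin{proposition}
The complex $\bDer(\cH^S)$ is the dual of $\sC_S$.
\end{proposition}
\begin{proof}
This is the dual form of the description by bi-weighted graphs in \cite[\S3.3]{F2}. Write a derivation as $D(o_s)=\sum_\Gamma D(\Gamma)\,\Gamma/|\Aut\Gamma|$, summed over graphs with numbered legs. Equivariance says that the coefficient $D(\Gamma)$ does not depend on the numbering. The degree of this term is $k(v-1)-(k-1)e=e-kb$, and the signs are those of $\dGC_k$. In $\delta D$ a graph $\Gamma$ arises by splitting a vertex, so its coefficient is the sum of the $D(\Gamma/f)$. In $D\delta$ it arises by attaching a corolla to a leg, so its coefficient is the sum of the $D(\Gamma\setminus x)$. This gives \eqref{eq:diff}.
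\end{proof}

In positive loop number define $\pi:\sC_S\to\sG$ by erasing all hairs if $\Gamma$ has no leaf, and by $\pi\Gamma=0$ otherwise. This is a chain map. Indeed, if $x$ is a leaf of $\Gamma$, then it remains a leaf in all terms of $\partial\Gamma$ except $\Gamma/f_x$ and $\Gamma\setminus x$, and these two cancel once the hairs are erased. The map $G$ is the dual of $\pi$.

\subsection{Filtrations}
Apart from one filtration in Section \ref{sec:own}, we filter only by numbers of vertices of some kind. These numbers are bounded once the degree and the loop number are fixed. Hence a filtered map is a quasi-isomorphism whenever its associated graded map is. We also use that coinvariants of finite groups are exact.

\section{Rooted trees}
\subsection{Complexes of rooted trees}
\begin{definition}
Let $P$ be closed. Let $M$ be a set of non-zero arities such that $a*s\in M\cup\{0\}$ whenever $a\in M$ and $s\in P$ are composable. The complex $\sT(P,M)$ is spanned by the hairy trees with at least one hair and a distinguished vertex, the \emph{root}. The root has its arity in $M$, and all other vertices have their arities in $P$. We grade by the number of edges. The differential is \eqref{eq:diff}, except that the root is never pruned.

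The chain map $\epsilon:\sT(P,M)\to\K$ sends every one-vertex tree to $1$ and all other trees to $0$.
\end{definition}

\begin{proposition}\label{prop:tree}
Suppose that there are a generic $g\in P$ and an arity $u$ such that
\begin{enumerate}
\item[(a)] $M+u\subset P$;
\item[(b)] for all large $j$, the arity $z_j=\one+j\bar g-u$ lies in $M$ and is composable with $u$.
\end{enumerate}
Then $\epsilon:\sT(P,M)\to\K$ is a quasi-isomorphism.
\end{proposition}

The proof occupies the rest of this section. We first record the main case. For $t\in\N^2$ put
\[
M_t=\{a\in\N^2\setminus\{0\}:a+t\in S\},\qquad \sT_t=\sT(S,M_t).
\]
Thus $\sT_t$ consists of the trees that can grow from a vertex which already has $t$ half-edges.

\begin{corollary}\label{cor:tree}
If $S$ is ample, then $\epsilon:\sT_t\to\K$ is a quasi-isomorphism for every $t$.
\end{corollary}
\begin{proof}
Take $g\geq(2,2)$ in $S$ and $u=t+\bar g$. Condition (a) is Lemma \ref{lem:arities}(1). Condition (b) holds because $z_j+t=\one+(j-1)\bar g$ and $u\geq\one$.
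\end{proof}

\subsection{Marked hairs}
For $p\geq0$ let $\sT^{[p]}$ be spanned by the trees of $\sT(P,M)$ with marks $0,\dots,p$ placed on hairs. A hair may carry several marks. When a leaf is pruned, all marks on its hairs pass to the new hair. We define $\epsilon$ on $\sT^{[p]}$ as before.

\begin{lemma}\label{lem:marks}
If $\epsilon:\sT^{[p]}\to\K$ is a quasi-isomorphism for every $p$, then so is $\epsilon:\sT(P,M)\to\K$.
\end{lemma}
\begin{proof}
The alternating sums of the maps forgetting one mark make $\sT^{[\bullet]}$ a first quadrant double complex, augmented over $\sT(P,M)$. For a fixed tree, the complex of tuples of its hairs is a resolution of $\K$, because the set of hairs is non-empty. Hence the total complex is quasi-isomorphic to $\sT(P,M)$. By assumption, $\epsilon$ maps it quasi-isomorphically to the resolution $\K\xleftarrow{0}\K\xleftarrow{1}\K\xleftarrow{0}\cdots$ of $\K$.
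\end{proof}

Fix a direction, out or in, in which $\bar g$ is non-zero, and call hairs of that direction \emph{preferred}. Let $A_i:\sT^{[p]}\to\sT^{[p]}$ add $\bar g$ new hairs to the root and move the mark $i$ to one of the new preferred hairs. This is a chain map, since the root is never pruned.

\begin{lemma}[Sliding]\label{lem:slide}
The map $A_i$ is homotopic to the identity.
\end{lemma}
\begin{proof}
Let $x_0,\dots,x_l$ be the vertices on the path from the root to the hair marked $i$. Let $f_1,\dots,f_l$ be its edges, and let $f_{l+1}$ be that hair.

For $1\leq q\leq l+1$ define $\tau_q$ as follows. Subdivide $f_q$ by a new vertex, keeping the direction. Give this vertex $\bar g$ new hairs, so that its arity is $g$, and move the mark $i$ to a new preferred hair. The half of $f_q$ nearer to the root is a new edge $f'$, which we put first in the ordering. The other half keeps the name $f_q$ and any remaining marks. Put $h\tau=\sum_q\tau_q$.

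Let $\sigma_q$ be $\tau$ with the $\bar g$ new hairs and the mark $i$ placed at $x_q$. Then $\sigma_0=A_i\tau$. In $\partial\tau_q$, contracting $f'$ gives $\sigma_{q-1}$. For $q\leq l$, contracting $f_q$ gives $-\sigma_q$. For $q=l+1$ the new vertex is a leaf, and pruning it gives $-\tau$. The sum of all these terms is $A_i\tau-\tau$.

The remaining terms of $\partial h\tau$ add up to $-h\partial\tau$, the sign coming from $f'$. Contracting an edge $f$ of $\tau$ occurs in exactly those $\tau_q$ with $f_q\neq f$, and these are the summands of $h(\tau/f)$. Pruning a leaf off the path occurs in every $\tau_q$. If $x_l$ is a leaf other than the root, it can be pruned in exactly those $\tau_q$ with $q\leq l$. These are the summands of $h(\tau\setminus x_l)$, because the mark $i$ then lies on the hair $f_l$. Hence $\partial h+h\partial=A_i-\mathrm{id}$.
\end{proof}

Choose $j>p$ so large that (b) holds and $z_j$ has at least $p+2$ preferred half-edges. The map $A=A_0^{j-p}A_1\cdots A_p$ adds $j\bar g$ hairs to the root and puts the marks on distinct new preferred hairs.

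Let $\tau_*$ be the one-vertex tree of arity $z_j$. Choose a hair $y$ of $\tau_*$ such that $u$ has a half-edge of the opposite direction. Put the marks on distinct preferred hairs of $\tau_*$ other than $y$.

\begin{lemma}[Grafting]\label{lem:graft}
The map $A$ is homotopic to $\tau\mapsto\epsilon(\tau)\tau_*$.
\end{lemma}
\begin{proof}
Define $H\tau$ as follows. Erase the marks of $\tau$ and add $u$ hairs to its root, whose arity then lies in $P$ by (a). Join one of these hairs to the hair $y$ of $\tau_*$, and put the new edge first. The vertex of $\tau_*$ is the new root.

Contracting the new edge gives $A\tau$, since $u+z_j-\one=j\bar g$. The old root is a leaf exactly when $\tau$ has no edges, and pruning it then gives $-\tau_*$. All other terms give $-H\partial\tau$. Hence $(\partial H+H\partial)\tau=A\tau-\epsilon(\tau)\tau_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
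By Lemmas \ref{lem:slide} and \ref{lem:graft}, the identity of $\sT^{[p]}$ is homotopic to $\epsilon(-)\tau_*$. As $\epsilon(\tau_*)=1$, the map $\epsilon$ is a homotopy equivalence on $\sT^{[p]}$. Now apply Lemma \ref{lem:marks}.
\end{proof}

\section{Reductions of the derivation complexes and proofs of the Main theorems}
In this section $S$ is ample unless stated otherwise.

\subsection{Positive loop number}
The \emph{core} of a graph of positive loop number is what remains after erasing the hairs and repeatedly deleting leaves. The graph is recovered by attaching a rooted hairy tree, possibly without edges, at each core vertex. Call a core vertex \emph{white} if its tree has a hair, and \emph{black} otherwise. The graphs whose core vertices are all white span a subcomplex $\sW$ of $\sC_S$. In this subsection $\sC_S$ stands for its part of positive loop number.

\begin{proposition}\label{prop:white}
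The map $\pi:\sW\to\sG$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Filter both sides by the number of core vertices. The associated graded differential of $\sG$ is zero, and that of $\sW$ acts only in the trees. Let $t(x)$ be the arity of a vertex $x$ in the core $\gamma$. Then
\[
gr\,\sW=\bigoplus_\gamma\Big(\det E(\gamma)\otimes(\det H_1(\gamma))^{\otimes|k|}\otimes\bigotimes_{x\in V(\gamma)}\sT_{t(x)}\Big)_{\Aut(\gamma)},
\]
where $\gamma$ runs over the graphs that define $\sG$. The map $gr\,\pi$ applies $\epsilon$ to each factor $\sT_{t(x)}$. It is a quasi-isomorphism by Corollary \ref{cor:tree}.
\end{proof}

\begin{proposition}\label{prop:mixed}
The quotient $\sC_S/\sW$ is acyclic.
\end{proposition}
\begin{proof}
The quotient is spanned by graphs with core vertices of both colours. Filter it by the total number of vertices in the trees of the black core vertices, roots included. The differential cannot increase this number. The terms that preserve it either act in a white tree or contract a core edge with two white ends.

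Now apply $\epsilon$ to the white trees. By the argument of Proposition \ref{prop:white}, this is a quasi-isomorphism from the associated graded complex to a complex $\mathsf Q$. The graphs of $\mathsf Q$ have no hairs and have core vertices of both colours. The black vertices are as before, while the white vertices carry no tree and no arity condition. The differential contracts edges with two white ends.

For $\Gamma\in\mathsf Q$ let $N(\Gamma)$ be the number of edges joining a black and a white vertex. It is positive because the core is connected, and it is preserved by the differential. Let $h\Gamma$ be the sum, over these edges, of the graphs obtained by subdividing the edge with a white vertex. We keep the direction, and put the half with two white ends first in the ordering. Subdivision neither creates nor destroys directed cycles, so $h$ is also defined in the unwheeled case.

Contracting the new edge gives back $\Gamma$, and all other contractions anticommute with $h$. Hence $\partial h+h\partial=N\cdot\mathrm{id}$, and $\mathsf Q$ is acyclic.
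\end{proof}

\subsection{Loop number zero}
Let $\sU$ be the part of $\sC_S$ spanned by trees, graded by the number of edges. Let $\sU^{[0]}$ be the corresponding complex of trees with one marked hair. As before, the mark passes to the new hair when its vertex is pruned.

\begin{lemma}\label{lem:root}
The map $\sU^{[0]}\to\sU$ that forgets the mark is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Regard a tree as a contractible cell complex, each hair being an interval with a free end. Contractions are cellular maps. So is pruning, where we crush the leaf and its hairs to the free end of the new hair. The pairs of composites that cancel in $\partial^2$ give equal cellular maps. Therefore the pairs consisting of a tree and one of its cells span a complex $\widetilde\sU$, whose differential combines $\partial$ with the cellular boundary. Its augmentation to $\sU$ is a quasi-isomorphism, since each tree is contractible. The free ends span the subcomplex $\sU^{[0]}$, so it suffices to show that $\widetilde\sU/\sU^{[0]}$ is acyclic.

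An edge cuts a tree into a head side and a tail side. Divide the remaining cells into three classes:
\begin{enumerate}
\item vertices, and in-hairs of trees with at least one other hair;
\item out-hairs, and edges whose head side has a hair;
\item in-hairs that are the only hair of the tree, and edges whose head side has no hair.
\end{enumerate}
Class (1) spans a subcomplex of the quotient, and so do classes (1) and (2) together. We examine the three graded pieces.

The first is the cone of the map $\sT_{(0,1)}\to\sT_{(0,0)}$ that turns the chosen in-hair into an ordinary hair. This map commutes with $\epsilon$.

Filter the second by the number of vertices on the tail side, counting all vertices in the case of an out-hair. The associated graded differential fixes the tail side. It acts on the head side as in $\sT_{(0,1)}$, and it prunes a head side consisting of one vertex to an out-hair. So we get a sum of tensor products of one-dimensional spaces with the cone of $\epsilon:\sT_{(0,1)}\to\K$.

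Filter the third by the number of vertices on the head side. In the same way we get copies of the cone of $\epsilon:\sT_{(1,0)}\to\K$. All these cones are acyclic by Corollary \ref{cor:tree}.
\end{proof}

To compute $H(\sU^{[0]})$ we identify it with the indecomposables of an algebra. Let $\sA$ be spanned by rooted trees whose root has no hairs and no arity condition, but carries a label $\lambda\in\Lambda_S$. The other vertices have arities in $S$, and the tree need not have a hair. We grade by the number of edges.

The differential is \eqref{eq:diff}, with the root never pruned and with any hairs arriving at the root discarded. Contracting the edge between the root and a vertex of arity $s$ adds $\bar s$ to the label. Merging roots and adding labels makes $\sA$ a dg commutative algebra. As a graded algebra,
\[
\sA=\K[\Lambda_S]\otimes\mathrm{Sym}(\sV),
\]
where $\sV$ is spanned by the trees with label $0$ and exactly one edge at the root. Regarding this edge as a marked hair identifies $\sV$ with $\sU^{[0]}$, shifted up by one degree.

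\begin{lemma}\label{lem:res}
The algebra $\sA$ is a resolution of $\K=\K[\Lambda_S]/([\lambda]-1:\lambda\in\Lambda_S)$.
\end{lemma}
\begin{proof}
The boundaries of the trees with one edge generate the ideal $([\bar s]-1:0\neq s\in S)$. Hence $H_0(\sA)=\K$.

Let $\zeta$ be a cycle of positive degree. Consider the finitely many trees that occur in $\zeta$ or in the boundary of one of its terms. By Lemma \ref{lem:arities}(3), we can choose $\nu$ such that, for each of these trees, $\one+\lambda+\nu$ lies in $S$ and exceeds the arity of the root in both coordinates. Define $H\tau$ by adding hairs to the root until its arity is $\one+\lambda+\nu$, and joining one of the out-hairs to a new root with label $-\nu$. Put the new edge first.

Contracting the new edge returns $\tau$. If $\tau$ has an edge, the old root is not a leaf of $H\tau$, and all other terms give $-H\partial\tau$. Hence $\zeta=\partial H\zeta$.
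\end{proof}

\begin{proposition}\label{prop:zero}
The homology of $\sU$ is concentrated in degree zero. Sending the one-vertex tree of arity $s$ to $\bar s$ gives an isomorphism $H_0(\sU)\cong\Lambda_S\otimes\K$.
\end{proposition}
\begin{proof}
In characteristic zero, any two free dg commutative resolutions of $\K$ over $\K[\Lambda_S]$ have quasi-isomorphic complexes of indecomposables. Both compute Andr\'e--Quillen homology \cite{Q}. One such resolution is the Koszul complex on the elements $[\lambda_i]-1$, for a basis $\lambda_i$ of $\Lambda_S$. By Lemma \ref{lem:res}, the indecomposables $\sV$ of $\sA$ therefore have homology of dimension $\operatorname{rk}\Lambda_S$, concentrated in degree one.

The differential on $\sV$ is found by setting all $[\lambda]=1$ and keeping the linear terms. Let $f$ be the edge at the root of a generator and $x$ its other end. The terms not involving $f$ give minus the corresponding terms in $\sU^{[0]}$. Contracting $f$ gives the product of the branches at $x$. This is linear exactly when $x$ is a leaf of the unrooted tree, and it then equals minus the term of $\sU^{[0]}$ that prunes $x$. Pruning $x$ in $\sA$ gives only a constant. So the differential on $\sV$ is minus that of $\sU^{[0]}$.

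By Lemma \ref{lem:root}, $H(\sU)$ has dimension $\operatorname{rk}\Lambda_S$ and lies in degree zero. The map in the statement is well defined because $\overline{s*s'}=\bar s+\bar s'$. It is surjective, and hence bijective.
\end{proof}

\begin{proof}[Proof of Main Theorem I]
For ample $S$, dualize Propositions \ref{prop:white}, \ref{prop:mixed} and \ref{prop:zero}. If $S$ is not ample, Lemma \ref{lem:arities}(2) shows that every graph in $\sC_S$ has $e\leq v$, and so has loop number at most one. On the other hand, \eqref{eq:W} provides non-zero classes of loop number $\geq2$ in $H(\xGC_k)$.
\end{proof}

\subsection{Deformations in which every operation has an output}
Let $S\subset\{m\geq1\}$ and consider the wheeled case. The graphs without out-hairs span a subcomplex $\sC^{in}\subset\sC_S$, and $Der^{out}$ is the dual of $\sC_S/\sC^{in}$. Every vertex of such a graph has an outgoing edge, so $\sC^{in}$ contains no trees.

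Put $P=\{(1,n)\in S\}$. A leaf of a graph in $\sC^{in}$ has its arity in $P$, so if $P$ is empty there are no trees to remove. We assume that $P$ contains a generic arity $g$, and put
\[
r=\gcd\{n-1:(1,n)\in P\},\qquad L_m=\{n-1\bmod r:(m,n)\in S\}\subset\Z/r.
\]
Composition with elements of $P$ shows that, for $\rho\in L_m$, the set $S$ contains $(m,n)$ for all large $n$ with $n-1\equiv\rho$. Also $L_1=\{0\}$.

Let $\sG^{in}_S$ be spanned by the graphs defining $\sG$ in which each vertex with $m$ outgoing edges is labelled by an element of $L_m$. Contraction adds labels. Forgetting the labels is a chain map $\sG^{in}_S\to\sG$. We denote its dual by $\dGC_k\to\dGC^{in}_{k,S}$.

\begin{theorem}\label{thm:labels}
Up to the rescaling classes, $Der^{out}(\cH^{S,\circlearrowleft})$ is quasi-isomorphic to the homotopy fibre of $\dGC_k\to\dGC^{in}_{k,S}$.
\end{theorem}
\begin{proof}
Define $\pi^{in}:\sC^{in}\to\sG^{in}_S$ like $\pi$, labelling a vertex of arity $(m,n)$ by $n-1$. It is a chain map because leaves have label $0$. The two maps $\sC^{in}\to\sG$, through $\sC_S$ and through $\sG^{in}_S$, agree. By Main Theorem I it suffices to prove that $\pi^{in}$ is a quasi-isomorphism.

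Consider a tree attached to the core of a graph in $\sC^{in}$. It has as many edges as non-root vertices, and each of these vertices has an outgoing edge. So each has exactly one, pointing towards the root, and has its arity in $P$. The trees at a white core vertex of arity $t=(t_1,t_2)$ in the core therefore form the complex
\[
\bigoplus_{\rho\in L_{t_1}}\sT(P,M_{t,\rho}),\qquad
M_{t,\rho}=\{(0,i):i\geq1,\ (t_1,t_2+i)\in S,\ t_2+i-1\equiv\rho\}.
\]
Take $u=(1,q)$ with $q$ large and $q\equiv t_2-\rho$. For $(0,i)\in M_{t,\rho}$ we have $i+q\equiv1$, which gives condition (a) of Proposition \ref{prop:tree}. The arity $z_j$ has the form $(0,i)$ with $i$ large and $i\equiv1-q$, which gives condition (b). So each summand is quasi-isomorphic to $\K$ by $\epsilon$.

The proofs of Propositions \ref{prop:white} and \ref{prop:mixed} now apply with labelled white vertices. The vertex inserted by the homotopy of Proposition \ref{prop:mixed} gets the label $0\in L_1$.
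\end{proof}

\begin{proof}[Proof of Main Theorem II]
If $r=1$, the map $\dGC_k\to\dGC^{in}_{k,S}$ is surjective with kernel $\dGC^S_k$. The commutative square in the preceding proof shows that $G$ maps this kernel to $Der^{out}$. The five lemma finishes the proof.
\end{proof}

\begin{remark}
If the mirror assumptions hold as well, one can require both an input and an output. The graphs with only in-hairs and those with only out-hairs span disjoint subcomplexes of $\sC_S$. So one obtains the homotopy fibre of the map from $\dGC_k$ to the sum of $\dGC^{in}_{k,S}$ and its mirror image. For Lie bialgebras this is \cite[Theorem 2]{F1}.
\end{remark}

\subsection{Derivations of the properad itself}\label{sec:own}
The total arity $\mu$ of a graph with vertex arities $s_x$ and loop number $b$ satisfies
\begin{equation}\label{eq:total}
\bar\mu=\sum_x\bar s_x-b\,\one.
\end{equation}
Let $\psi:\Z^2\to\Z$ be linear. Assume that $\psi(\bar s)\geq0$ for all $s\in S$, and that $\psi(\bar g)=0$ for some $g\geq(2,2)$ in $S$. Give a vertex of arity $s$ the \emph{weight} $\psi(\bar s)$, and give a graph the sum of the weights of its vertices. Contraction preserves the weight and pruning does not increase it. So the weight defines an increasing, exhaustive filtration of $\sC_S$ which is bounded below.

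\begin{proposition}\label{prop:weight}
In positive loop number, the associated graded complex of $\sC_S$ is acyclic in every positive weight.
\end{proposition}
\begin{proof}
The associated graded differential prunes only leaves of weight zero. Consider $\sT_t$ with this differential, a root of arity $a$ having weight $\psi(\bar a+t)$. Its part of weight zero is the complex $\sT_t$ of the ample set $\{s\in S:\psi(\bar s)=0\}$, and Corollary \ref{cor:tree} applies to it.

In positive weight, use the constructions of section four with our $g$ and with $u=t+\bar g$. They preserve the weight, because $\psi(\bar g)=0$. Lemma \ref{lem:slide} is unchanged, since the inserted vertex has weight zero. In Lemma \ref{lem:graft} the old root keeps its weight, so a one-vertex tree of positive weight is not pruned. The identity is therefore homotopic to zero on each $\sT^{[p]}$, and the resolution of Lemma \ref{lem:marks} shows that $\sT_t$ is acyclic in positive weight.

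Thus $\epsilon$, extended by zero in positive weight, is a quasi-isomorphism. The proof of Proposition \ref{prop:white} shows that the homology of $\sW$ lies in weight zero. The proof of Proposition \ref{prop:mixed} shows that $\sC_S/\sW$ is acyclic in every weight.
\end{proof}

\begin{proof}[Proof of Main Theorem III]
(1) If $S$ is saturated, then $Der(\cH^S)=\bDer(\cH^S)$. By Main Theorem I only the brackets need checking.

The coefficient of $\Gamma$ in a composite $D_1D_2$ is the signed sum of the products $D_1(\Gamma')D_2(\Gamma/\Gamma')$. The sum runs over the connected subgraphs $\Gamma'$ whose total arity lies in $S$, where $\Gamma'$ keeps all other half-edges at its vertices as hairs. The bracket of $\xGC_k$ is the antisymmetrization of the same sum for graphs without hairs, taken over all connected subgraphs. Saturation makes the condition on $\Gamma'$ automatic, so $G$ preserves brackets.

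The rescalings commute with each other. By \eqref{eq:total} we have $\one\in\Lambda_S$, and the bracket with the rescaling $\phi$ multiplies a graph by $\sum_x\phi(\bar s_x)-\phi(\bar\mu)=b\,\phi(\one)$.

(2) The set $S$ is closed and contains $g=(\beta+1,\alpha+1)$, and $\Lambda_S=\Z^2$. Take $\psi(x,y)=\alpha x-\beta y$, so that $\psi(\bar g)=0$.

An oriented graph has a vertex without outgoing edges and a vertex without incoming edges. Hence its total arity satisfies $\mu\geq(2,2)$. By \eqref{eq:total}, $\mu\in S$ if and only if the weight of the graph is at least $b(\alpha-\beta)$. This always holds if $\alpha\leq\beta$, so $S$ is then saturated.

If $\alpha>\beta$, the loop number $b$ part of $Der(\cH^{S,\uparrow})$ is dual to the quotient of $\sC_S$ by the graphs of weight less than $b(\alpha-\beta)$. For $b\geq1$ only positive weights remain, and the quotient is acyclic by Proposition \ref{prop:weight}. For $b=0$ the quotient is $\sU$, and Proposition \ref{prop:zero} gives the two rescaling classes.
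\end{proof}

\end{document}
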